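\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\noindent{\bf Proof: }}

\title{Non-composition Centers of the Polynomial Abel Equation:\\
a Short Proof of the Dimension Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P,Q$ be primitives of the polynomial coefficients of the Abel equation
$y'=p(x)y^3+q(x)y^2$. Fix $Q$ and let $P$ vary among the polynomials of degree
at most $d$. The main theorem of Briskin, Pakovich and Yomdin states that the
components of the Center Set which do not come from the Composition Condition
have dimension at most $[d/6]+2$.

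We give a short self-contained proof, with the bound improved to $[d/6]$. It
uses neither Ritt's theorems nor the classification of composition factors,
and what it needs about polynomial moments is proved in full. It also covers a
family of polynomials for which a dimension count in the original argument
fails.
\end{abstract}

\section{Introduction}

Let $a\ne b$ be complex numbers and let $p,q$ be polynomials. The Abel equation
\begin{equation}\label{abel}
y'=p(x)y^3+q(x)y^2
\end{equation}
has a \emph{center} on $[a,b]$ if $y(b)=y(a)$ whenever $y(a)$ is small. Put
$P=\int_a^xp$ and $Q=\int_a^xq$. A center forces $P(b)=Q(b)=0$, and we assume
this throughout.

The simplest source of centers is the \emph{Composition Condition}:
$P,Q\in\C[W]$ for a polynomial $W$ with $W(a)=W(b)$. Small solutions are then
single-valued functions of $W$. Other centers exist, as Gin\'e, Grau and
Santallusia showed \cite{ggs} (see also \cite{gav}), and one would like to know
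how rare they are.

Briskin, Roytvarf and Yomdin \cite{bry} found that for $P\to\infty$ the center
conditions turn into the vanishing of the moments $\int_a^bP^k\,dQ$ and of a
second Melnikov function. The moment equations, studied in \cite{chr,pry}, were
solved by Pakovich and Muzychuk \cite{pm}. Pakovich \cite{pak} made the solution
explicit by generalizing Ritt's second theorem. From these results Briskin,
Pakovich and Yomdin \cite{bpy} derived a general bound for the dimension of the
set of non-composition centers. The purpose of this paper is to prove that
bound directly. Beyond standard algebra and function theory, no result is used
without proof.

\subsection{Statement of the main results}

Let $\Pd$ be the space of polynomials of degree at most $d$ vanishing at $a$
and $b$, and let $Q$ be fixed, of any degree. The \emph{Center Set} $CS$
consists of those $P\in\Pd$ for which (\ref{abel}) has a center. It is
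algebraic, because the Taylor coefficients of the map $y(a)\mapsto y(b)$ are
polynomial in $P$. The \emph{Composition Set} $COS\subset CS$ is given by the
Composition Condition.

\begin{theo}\label{main}
Let $A\subset CS$ be an irreducible algebraic set not contained in $COS$. Then
$\dim A\le[d/6]$. In particular, this holds for each non-composition component
of $CS$.
\end{theo}

This contains Theorem 1.2 of \cite{bpy}, where the bound is $[d/6]+2$. (We use
the numbering of the arXiv version.) For comparison, $COS$ has dimension
$[d/2]$ when $Q$ is a polynomial in $(x-a)(x-b)$.

Denote by $Z(R)$ the space of polynomials $F$ with $\int_a^bR^k\,dF=0$ for all
$k\ge0$. A nonzero $R\in\Pd$ is \emph{definite} if it satisfies the Composition
Condition with every $F\in Z(R)$. Let $ND$ be the set of non-definite $R$, and
let $MS$ be the set of $R$ with $Q\in Z(R)$. Finally, let $A_\infty\subset\Pd$
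be the cone over the points at infinity of $A$. Along the way we recover
Theorem 1.3 of \cite{bpy}:

\begin{theo}\label{incl}
For $A$ as above, $A_\infty\setminus\{0\}\subset MS\cap ND$. Hence $\dim A$ is
at most the dimension of the cone $(MS\cap ND)\cup\{0\}$.
\end{theo}

In \cite{bpy} the bound is deduced from this inclusion and the estimate
$\dim ND\le[d/6]+1$ (Propositions 3.3 and 4.1 there). That estimate is false for
large $d$. Take $[a,b]=[-1,1]$ and
\begin{equation}\label{sq}
R=Y^2,\qquad Y\ne0\ \text{an odd polynomial},\quad Y(1)=0.
\end{equation}
The space $Z(R)$ contains $x^2$ and $Y$, whose degrees are coprime, so $R$ is
not definite (Corollary \ref{def} below). These $R$ form a set of dimension
$[(d-2)/4]$ in $\Pd$, and for even $Q$ they all lie in $MS$. For $d=34$ this
dimension is already larger than $[d/6]+2$. So Theorem \ref{incl} alone cannot
give the bound, and the family (\ref{sq}) needs an argument of its own.

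Our proof rests on one observation. A cone of dimension $N$ contains
polynomials of $N$ different degrees. So if $\dim A>[d/6]$, some sequence in
$A_\infty$ loses between one and five degrees in the limit. For non-definite
polynomials this happens only inside the family (\ref{sq}) (Sections 3 and 4),
and there the second Melnikov function excludes it (Section 5).

The passage to infinity and the linearization along the Composition Set are
ideas of \cite{bry,bpy}. In \cite{bpy} the second Melnikov function is also
used, for degrees up to nine. The results of Section 4 are essentially known,
and their sources are given there. What this paper adds is a short proof of
them, the argument with the loss of degree, and the treatment of (\ref{sq}).

\section{Preliminaries: the cone at infinity and Melnikov functions}

After an affine change of $x$ we may assume that $a=-1$ and $b=1$. We also
assume $Q\ne0$, since otherwise $COS=\Pd$.

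The cone $A_\infty$ is algebraic and has the same dimension as $A$. Its points
are the limits of sequences $\lambda_\nu P_\nu$ with $P_\nu\in A$ and
$0\ne\lambda_\nu\to0$. As $A$ is irreducible, the $P_\nu$ can be chosen outside
any given proper algebraic subset of $A$.

For $\e\ne0$ put $R=\e^2P/2$. The substitution $y=-\e/(2\sqrt{h-R})$ turns
(\ref{abel}) into
\begin{equation}\label{heq}
h'=\e\,q\,\sqrt{h-R}.
\end{equation}
Let $\Delta(t,R,\e)=h(b)-t$, where $h$ is the solution with $h(a)=t$. This
function is holomorphic for $R$ in a given ball of $\Pd$, $|\e|<1$, and
${\rm Re}\,t$ large. Write a dot for $\partial/\partial t$, and keep $d$ for the
differential in $x$. Expanding (\ref{heq}) in $\e$ gives
$\Delta=\e M_1+\e^2M_2+O(\e^3)$, where
\[
M_1=I(b),\qquad M_2=\int_a^bI\,d\dot I,\qquad I(x)=\int_a^x\sqrt{t-R}\;dQ.
\]
If $2R/\e^2\in CS$, then $\Delta$ vanishes identically in $t$ both for $\e$ and
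for $-\e$. Therefore the holomorphic functions
\begin{equation}\label{delta}
\Delta_1=\frac{\Delta(t,R,\e)-\Delta(t,R,-\e)}{2\e},\qquad
\Delta_2=\frac{\Delta(t,R,\e)+\Delta(t,R,-\e)}{2\e^2}
\end{equation}
vanish whenever $2R/\e^2\in CS$. At $\e=0$ they equal $M_1$ and $M_2$.

\section{The structure of right factors}

A nonconstant polynomial $W$ is a \emph{right factor} of $P$ if $P\in\C[W]$.
It is an \emph{$[a,b]$-factor} if also $W(a)=W(b)$. We do not distinguish $W$
from $\alpha W+\beta$, $\alpha\neq0$.

\subsection{Expansions at infinity}

Let $\deg P=n\ge1$ and fix a branch $\phi=P^{1/n}$ near $x=\infty$. Every
polynomial is a Laurent series in $\phi$. By its \emph{exponents} we mean those
occurring in this series. The next lemma is classical.

\begin{lemma}\label{exp}
Let $W$ have degree $w\ge1$. If $W$ is a right factor of $P$, its exponents are
divisible by $w$. If its exponents are divisible by $w$, then $\C[W]$ consists
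of all polynomials whose exponents are divisible by $w$.
\end{lemma}
\pr If $P=U(W)$, then $\phi^w=U(W)^{w/n}$ is a Laurent series in $W$ with
leading term of degree one. Inverting it, we see that $W$ is a series in
$\phi^w$. Next, if the exponents of $F\neq0$ are divisible by $w$, then so is
$\deg F$. Subtract a multiple of a power of $W$ and use induction on the
degree. $\square$

\medskip

Thus a right factor of $P$ is determined by its degree, and two right factors
satisfy $W_2\in\C[W_1]$ as soon as $\deg W_1$ divides $\deg W_2$. We call two
right factors \emph{incomparable} if neither degree divides the other.

\subsection{Small loss of degree}

\begin{lemma}\label{drop}
Let $P_\nu\in\Pd$ have degree $n$ and converge to a polynomial of degree
$n-k\ge6$, where $1\le k\le5$. Suppose that each $P_\nu$ has two incomparable
$[a,b]$-factors. Then, along a subsequence, $P_\nu=Y_\nu^2$ as in (\ref{sq}),
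and the only right factors of $P_\nu$ are $x$, $x^2$, $Y_\nu$ and $P_\nu$.
\end{lemma}
\pr We pass to subsequences freely and often omit the index $\nu$. We may assume
that the degrees of the right factors, and of the two given factors, do not
depend on $\nu$. Lagrange interpolation shows the following:
\begin{quote}
$(*)$ if $U_\nu\circ W_\nu$ converges, $\deg U_\nu$ is bounded, and $W_\nu$
tends to a nonconstant polynomial, then $U_\nu$ converges.
\end{quote}

Write $P=U\circ W$ with $\deg U=e$ and $\deg W=w$, normalized by $W(a)=0$ and
$\|W\|=1$. Then $W$ and $U$ tend to polynomials of degrees $w'\le w$ and
$e'\le e$, with $e'w'=n-k\ge6$. If both inequalities were strict, we would have
$k\ge e'+w'+1\ge6$. So each right factor is of one of two types:
\[
\text{(I)}\quad w'=w,\ \text{hence } w\mid k;\qquad\qquad
\text{(II)}\quad e'=e,\ \text{hence } e\mid k.
\]
The divisors of $k\le5$ are totally ordered by divisibility, so two factors of
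the same type are comparable. Hence one of the given factors, $W_1$, has type
(I) and degree $w\ge2$. The other, $W_2$, has type (II) and degree $n/e$ with
$e\ge2$.

Exactly $k$ roots of $P_\nu$ tend to infinity. Let $\rho_\nu$ be their largest
modulus, and let $\hat f(\xi)$ be the monic multiple of $f(\rho_\nu\xi)$. Then
$\hat P_\nu$ tends to a monic polynomial $\Pi$ with at least one and at most $k$
nonzero roots, counted with multiplicity.

The roots of $W_1$ stay bounded, so $\hat W_1\to\xi^w$. By $(*)$ we get
$\Pi\in\C[\xi^w]$. On the other hand, $P$ is a constant multiple of
$\prod_{j=1}^e(W_2-c_j)$, where the $c_j$ converge. The polynomials
$\widehat{W_2-c_j}$ have their roots in the unit disc, so we may assume that
they converge. They differ by constants. Each limit vanishes at $0$, because
$W_2-c_j$ has a bounded root. So the limits coincide, and $\Pi$ is an $e$-th
power.

Consequently $\Pi$ has at least $we$ nonzero roots. From $we\le k\le5$ and
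$w\mid k$ we get $w=e=2$ and $k=4$. By incomparability $n/2$ is odd. Now (I) and
(II) leave only the degrees $1,2,n/2,n$ for right factors.

Since $W_1(-1)=W_1(1)$, we may take $W_1=x^2$, so $P$ is even. Completing the
square gives $P=Y^2+c$, with $Y$ of the form $\alpha W_2+\beta$. As $Y^2$ is
even and $\deg Y$ is odd, $Y$ is odd. Finally, $Y(-1)=Y(1)$ gives $Y(1)=0$, and
then $c=P(1)=0$. $\square$

\section{Moments and composition}

\subsection{A lemma on cyclic groups}

Let $\Gamma$ be a finite cyclic group, written additively. Let $\mathcal A$ be a
vector space of complex functions on $\Gamma$ such that:
\begin{itemize}
\item $\mathcal A$ contains the constants and the indicator of $\{0\}$;
\item $\mathcal A$ is closed under pointwise product and under convolution;
\item for $f\in\mathcal A$, the value $f(z)$ depends only on the order of $z$.
\end{itemize}
Being a unital algebra of functions, $\mathcal A$ consists of all functions
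constant on the classes of some partition of $\Gamma$. We call these classes
\emph{atoms}, and their unions \emph{admissible} sets.

The following lemma is a form of Muzychuk's theorem on rational Schur rings
\cite{muz}. The reduction modulo a prime in its proof is due to Schur and
Wielandt \cite{wie}.

\begin{lemma}\label{schur}
If $X$ is an atom, then the subgroup $\langle X\rangle$ is admissible, and its
generators lie in $X$.
\end{lemma}
\pr The sum of two admissible sets is the support of a convolution, so it is
admissible. Hence so is $\langle X\rangle$. Restricting to this subgroup, we may
assume that $\langle X\rangle=\Gamma\ne0$. It suffices to find one generator in
$X$, and we use induction on $|\Gamma|$.

Let $\ell$ be a prime dividing $|\Gamma|$, and let $\Gamma_\ell$ be the subgroup
of order $\ell$. The $\ell$-th convolution power of $1_X$ is congruent modulo
$\ell$ to $z\mapsto\#\{u\in X:\ell u=z\}$. Therefore the set
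\[
X_0=\{\ell z:\ |X\cap(z+\Gamma_\ell)|\not\equiv0\pmod\ell\}
\]
is admissible.

There are two kinds of cosets of $\Gamma_\ell$. In a coset with no element of
order prime to $\ell$, all elements have the same order, so the coset lies in
$X$ or misses $X$. Any other coset is $z+\Gamma_\ell$ with $z$ of order prime to
$\ell$. Its remaining $\ell-1$ elements have equal orders, and $\ell z$ has the
order of $z$. Thus $X_0$ consists of those $z$ of order prime to $\ell$ for
which $X$ contains exactly one of the sets $\{z\}$ and
$(z+\Gamma_\ell)\setminus\{z\}$.

The atom $X$ generates $\Gamma$, so it is not contained in $X_0$, and hence
misses $X_0$. It follows that $X^*=X\cup X_0$ is a union of cosets of
$\Gamma_\ell$. So the subgroup $N=\{z:X^*+z=X^*\}$ is nonzero. It is admissible,
being the set where $1_{X^*}*1_{X^*}$ equals $|X^*|$.

Generators of $\Gamma/N$ lift to generators of $\Gamma$. Hence the $N$-periodic
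functions in $\mathcal A$ satisfy our three conditions on $\Gamma/N$. The image
of $X$ is an atom there, so by induction it contains a generator of $\Gamma/N$.
Lift it to a generator $z$ of $\Gamma$. Then $z\in X+N\subset X^*$. The order of
$z$ is divisible by $\ell$, so $z\notin X_0$ and $z\in X$. $\square$

\subsection{The moment problem}

For $g=0$ the next statement is the theorem of Pakovich and Muzychuk \cite{pm},
and the use of Schur rings is their idea. Algebraicity of such integrals was
studied in \cite{pry}. In place of the planar trees of \cite{pm} we use the
classical monodromy argument for the independence of logarithms.

\begin{theo}\label{mom}
Let $P$ be a nonconstant polynomial with $P(a)=P(b)$, and let $F$ be a
polynomial. Suppose that the germ $g(t)=\int_a^b dF/(P-t)$ at $t=\infty$ is
algebraic. Then $F$ is a sum of polynomials in $[a,b]$-factors of $P$.
\end{theo}
\pr Let $n=\deg P$, let $\zeta$ be a primitive $n$-th root of unity, and put
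$\Gamma=\Z/n\Z$. The roots $x_i$, $i\in\Gamma$, of $P(x)=t$ are obtained from
$x_0=x$ by the substitutions $\phi\mapsto\zeta^i\phi$. The Galois group $G$ of
$K=\C(x_0,\dots,x_{n-1})$ over $\C(t)$ permutes the indices and contains the
shift $i\mapsto i+1$. A polynomial expression in the $x_i$ that is fixed by the
stabilizer of $0$ is a polynomial in $x$, because it lies in $\C(x)$ and is
integral over $\C[x]$.

\smallskip
\emph{Step 1: a Schur ring.} Put $\chi_j=(\zeta^{ij})_{i\in\Gamma}$. For a
function $f$ on $\Gamma$, the matrix
\[
T_f(i,i')=\frac1n\sum_{j\in\Gamma}f(j)\zeta^{j(i-i')}
\]
multiplies $\chi_j$ by $f(j)$. Let $\mathcal A$ consist of those $f$, depending
only on the order, for which $T_f$ is $G$-invariant. The matrix product
corresponds to the pointwise product of functions. The entrywise product
corresponds, up to the factor $1/n$, to convolution. So $\mathcal A$ satisfies
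the conditions of Section 4.1.

Put $r_i=(x_i-b)/(x_i-a)$. Let $\Lambda\subset\C^\Gamma$ be spanned by the
integer vectors $({\rm ord}_\pi r_i)_i$, where $\pi$ runs over the compact
Riemann surface of $K$. Both $\Lambda$ and $\Lambda^\perp$ are $G$-invariant and
defined over $\mathbb Q$. By shift invariance, $\Lambda^\perp$ is spanned by the
$\chi_j$ with $j$ in some set $\Sigma$, and $\Lambda$ by the other $\chi_j$. By
rationality, $\Sigma$ is stable under multiplication by units. The projection
$T_{1_\Sigma}$ commutes with $G$, so $\Sigma$ is admissible.

\smallskip
\emph{Step 2: two expansions.} Write $F=\sum c_j\phi^j$ and
$\log r_0=\sum_{j<0}\lambda_j\phi^j$. Reading $j$ modulo $n$, we claim that
\begin{equation}\label{spec}
c_j=0\ \text{ for } 0\neq j\notin\Sigma,\qquad
\lambda_j=0\ \text{ for } j\in\Sigma.
\end{equation}
Partial fractions give
\[
g(t)=(\text{a polynomial in }t)+\sum_i\frac{dF(x_i)}{dt}\,\log r_i .
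\]
Continue this identity once around a point $\pi$ of a compact Riemann surface
on which $g$ and all $x_i$ are meromorphic. Only the logarithms change, and we
get $\sum_i{\rm ord}_\pi(r_i)\,dF(x_i)/dt=0$. So the vector
$(dF(x_i)/dt)_i=\frac1n\sum_j jc_j\phi^{j-n}\chi_j$ lies in $\Lambda^\perp$.
This is the first claim.

If $u\in\Lambda^\perp$ is an integer vector, then $\prod r_i^{u_i}$ has no zeros
or poles. So $\sum u_i\log r_i$ is constant, and it vanishes at infinity. Hence
$(\log r_i)_i=\sum_j\lambda_j\phi^j\chi_j$ lies in $\Lambda$. This is the second
claim.

\smallskip
\emph{Step 3: the factors.} For an atom $X\subset\Sigma$ put
\[
F_X=\sum_{j\bmod n\,\in X}c_j\phi^j=\sum_iT_{1_X}(0,i)F(x_i).
\]
The second expression shows that $F_X$ is a polynomial in $x$. By (\ref{spec}),
$F$ is the sum of the $F_X$ and a constant. It remains to find an $[a,b]$-factor
$W$ of $P$ with $F_X\in\C[W]$.

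Let $\langle X\rangle=w\Gamma$, where $w\mid n$. By Lemma \ref{schur}, this
subgroup is admissible and $-w\in\Sigma$. The row $T_{1_{w\Gamma}}(0,\cdot)$ has
support $B=(n/w)\Gamma$, so the stabilizer of $0$ preserves $B$. Hence
\[
W_a=\prod_{i\in B}(x_i-a),\qquad W_b=\prod_{i\in B}(x_i-b)
\]
are polynomials in $x$, divisible by $x-a$ and $x-b$ respectively. They have
degree $w$ and the same leading term. Their exponents are divisible by $w$,
since both are invariant under $\phi\mapsto\zeta^{n/w}\phi$. By Lemma \ref{exp},
$P$ and $F_X$ lie in $\C[W_a]$, and $W_b=W_a+\kappa$ for a constant $\kappa$.
Now
\[
\log(1+\kappa/W_a)=\sum_{i\in B}\log r_i=w\sum_{w\mid j}\lambda_j\phi^j ,
\]
and $\lambda_{-w}=0$ by (\ref{spec}). So $\kappa=0$, and $W_a$ vanishes at both
$a$ and $b$. $\square$

\begin{corollary}\label{def}
Let $0\ne R\in\Pd$. Then $Z(R)$ is the sum of the spaces $\C[W]$ over the
$[a,b]$-factors $W$ of $R$. The polynomial $R$ is definite if and only if $Z(R)$
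equals one of these spaces. A non-definite $R$ has two incomparable
$[a,b]$-factors. In particular, its degree is not a prime power, and is at
least $6$.
\end{corollary}
\pr Each $\C[W]$ lies in $Z(R)$ by the change of variable $z=W(x)$. Conversely,
for $F\in Z(R)$ Theorem \ref{mom} applies with $g=0$. Definiteness means that
$Z(R)$ is the union of the finitely many subspaces $\C[W]$, and such a union is
a vector space only if it equals one of them. If all $[a,b]$-factors are
comparable, the one of least degree gives $Z(R)=\C[W]$. $\square$

\section{The Center Set at infinity}

From now on $A$ is as in Theorem \ref{main}.

\begin{lemma}\label{lin}
Let $0\ne R\in A_\infty$. Then $Q\in Z(R)$. Suppose further that $R$ and $Q$
have a common $[a,b]$-factor $W$, and let $L'$ be a complement to
$L=\Pd\cap\C[W]$ in $\Pd$. Then there is a nonzero $E\in L'$ such that
$F=\int_a^xE\,dQ$ lies in $Z(R)$ and
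\begin{equation}\label{second}
\int_a^b\bigl(H\,d\dot I-\dot H\,dI\bigr)=0,\qquad\text{where}\quad
H(x)=\int_a^x\frac{dF}{\sqrt{t-R}} .
\end{equation}
\end{lemma}
\pr Choose $P_\nu\in A$ and $\e_\nu\to0$ with $R_\nu=\e_\nu^2P_\nu/2\to R$. The
functions (\ref{delta}) vanish at $(R_\nu,\e_\nu)$, so $I(b)=M_1(t,R)=0$.
Expanding in $1/t$ gives $Q\in Z(R)$.

Since $L\subset COS$, we have $A\not\subset L$, and we may take $P_\nu\notin L$.
Write $R_\nu=B_\nu+\delta_\nu E_\nu$, where $B_\nu\in L$, $E_\nu\in L'$ and
$\|E_\nu\|=1$. Then $B_\nu\to R$ and $0\ne\delta_\nu\to0$, and we may assume
that $E_\nu\to E$. As $L\subset CS$, the functions (\ref{delta}) also vanish at
$(B_\nu,\e_\nu)$. Subtract, divide by $\delta_\nu$, and pass to the limit. We
find that $M_1$ and $M_2$ have zero derivative at $R$ in the direction $E$.

The derivative of $I$ in this direction is $-H/2$. So $H(b)=0$, which means that
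$F\in Z(R)$, and $\int_a^b(H\,d\dot I+I\,d\dot H)=0$. Integration by parts,
using $I(a)=I(b)=0$, gives (\ref{second}). $\square$

\medskip

The next lemma deals with the family (\ref{sq}). Let $Q^*$ be the odd part of
$Q$ if that part is nonzero, and let $Q^*=Q$ otherwise. In both cases $Q^*$ is
nonconstant.

\begin{lemma}\label{square}
Let $R=Y^2\in A_\infty$ be as in (\ref{sq}), with no right factors other than
$x$, $x^2$, $Y$ and $R$. Then $Y$ is a right factor of $Q^*$.
\end{lemma}
\pr By Corollary \ref{def}, $Z(R)=\C[x^2]+\C[Y]$. So the odd part of any element
of $Z(R)$ is $S(Y)$ with $S$ odd. Since $Q\in Z(R)$, we are done unless $Q$ is
even.

Let $Q$ be even. Apply Lemma \ref{lin} with $W=x^2$, taking for $L'$ the odd
polynomials in $\Pd$. Then $F'=Eq$ is even and $F(\pm1)=0$, so $F$ is odd. Thus
$F=S(Y)$ with $S$ odd and nonzero. Put
\[
\theta=\arcsin(Y/\sqrt t),\qquad J(t)=\int_a^b\theta\,dI,\qquad
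\mu_k=\int_a^bY^{2k+1}\,dQ .
\]
The usual reduction formula for $\int z^{2j}(t-z^2)^{-1/2}dz$ gives
\[
H=\int_0^Y\frac{S'(z)\,dz}{\sqrt{t-z^2}}
=\psi(t)\,\theta+\sqrt{t-Y^2}\;\sigma(Y,t)
\]
with polynomials $\psi$ and $\sigma$. A term $z^{2j}$ of $S'$ contributes
$4^{-j}\binom{2j}{j}t^j$ to $\psi$, so $\psi\ne0$. Since
$dI=\sqrt{t-Y^2}\,dQ$ and $\dot\theta\,dI=-Y\,dQ/(2t)$, equation (\ref{second})
becomes
\[
\psi\dot J-\dot\psi J=-\frac{\mu_0\psi}{t}+\int_a^b(t-Y^2)\,\dot\sigma\,dQ .
\]
So the derivative of $J/\psi$ is rational.

Put $\beta_k=4^{1-k}\binom{2k-2}{k-1}$, so that
$\sum_{k\ge1}\beta_ku^k=u/\sqrt{1-u}$. The Taylor series of
$\sqrt{1-u^2}\,\arcsin u$ gives
\[
J=\mu_0-\sum_{k\ge1}\frac{\mu_k}{(4k^2-1)\beta_k}\,t^{-k}.
\]
In particular $J/\psi$ is meromorphic at infinity. Having a rational derivative,
it is a rational function plus a linear combination of functions
$\log(1-\lambda/t)$. Multiply by $\psi$ and compare coefficients. We see that,
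for large $k$, the sequence $\mu_k/\beta_k$ is a linear combination of sequences
$k^j\lambda^k$ and $\lambda^k/(k+j)$ with integers $j\ge0$. Both series
\[
\sum_{k\ge1}\beta_kk^ju^k=\Bigl(u\frac d{du}\Bigr)^j\frac u{\sqrt{1-u}},\qquad
\sum_{k\ge1}\frac{\beta_ku^k}{k+j}=u^{-j}\int_0^u\frac{v^j\,dv}{\sqrt{1-v}}
\]
are algebraic. Hence so is $\sum\mu_ku^k$.

The integrals $\int_a^bY^{2k}\,dQ$ vanish by parity. Therefore
\[
\int_a^b\frac{dQ}{Y-z}=-\sum_{k\ge0}\mu_kz^{-2k-2}
\]
is algebraic in $z$. The only $[a,b]$-factor of $Y$ is $Y$ itself, so Theorem
\ref{mom} gives $Q\in\C[Y]$. $\square$

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{incl}:} Let $0\ne R\in A_\infty$. By Lemma
\ref{lin}, $Q\in Z(R)$. Suppose that $R$ is definite, so that $Z(R)=\C[W]$ for
an $[a,b]$-factor $W$ of $R$. Then $Q=\tilde Q(W)$, and Lemma \ref{lin} provides
$E\notin\C[W]$ with $\int_a^xE\,dQ=\tilde F(W)$. Differentiating, we get
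$E=\tilde F'(W)/\tilde Q'(W)$. A rational function of $W$ which is a polynomial
in $x$ lies in $\C[W]$. This is a contradiction. $\square$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Suppose that $N=\dim A>[d/6]$. Let
$C_1$ be an irreducible component of $A_\infty$ of dimension $N$. Given the cone
$C_i$, let $n_i$ be the largest degree of its elements, and let $C_{i+1}$ be an
irreducible component of the section of $C_i$ on which the coefficient of
$x^{n_i}$ vanishes. Each step lowers the dimension by one. So we obtain nonzero
cones $C_1\supset\dots\supset C_N$, with
\[
d\ge n_1>\dots>n_N\ge6 .
\]
The last inequality follows from Theorem \ref{incl} and Corollary \ref{def}.
Since $6N>d$, we have $n_i-n_{i+1}\le5$ for some $i$.

Polynomials of degree $n_i$ are dense in $C_i$. So a sequence $P_\nu$ of them
converges to a polynomial of degree $n_{i+1}$. By Theorem \ref{incl} and
Corollary \ref{def}, each $P_\nu$ has two incomparable $[a,b]$-factors. By
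Lemmas \ref{drop} and \ref{square} we may assume that $P_\nu=Y_\nu^2$, where
$Y_\nu$ is a right factor of the fixed polynomial $Q^*$.

All the $Y_\nu$ have the same degree and vanish at $a$. By Lemma \ref{exp} they
are proportional, and hence so are the $P_\nu$. But then their limit is zero or
has degree $n_i$. This contradiction proves the theorem. $\square$

\medskip

Both theorems apply to the components of $CS\cap V$ for any subspace
$V\subset\Pd$. For instance, if all nonzero elements of $V$ have prime power
degree, then Theorem \ref{incl} and Corollary \ref{def} show that $V$ contains
only finitely many non-composition centers. This includes Theorem 1.6 of
\cite{bpy}. For $d\le11$, Theorem \ref{main} shows that the non-composition
components are at most curves, where \cite{bpy} allowed surfaces for $d=11$.

\begin{thebibliography}{99}

\bibitem{bpy} M. Briskin, F. Pakovich, Y. Yomdin, \emph{Algebraic geometry of
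the center-focus problem for Abel differential equations}, Ergodic Theory
Dynam. Systems 36 (2016), 714--744; arXiv:1211.1296.

\bibitem{bry} M. Briskin, N. Roytvarf, Y. Yomdin, \emph{Center conditions at
infinity for Abel differential equations}, Ann. of Math. 172 (2010), 437--483.

\bibitem{chr} C. Christopher, \emph{Abel equations: composition conjectures and
the model problem}, Bull. London Math. Soc. 32 (2000), 332--338.

\bibitem{gav} L. Gavrilov, \emph{On the center-focus problem for the equation
$dy/dx+\sum_{i=1}^na_i(x)y^i=0$, $0\le x\le1$, where $a_i$ are polynomials},
Ann. H. Lebesgue 3 (2020), 615--648.

\bibitem{ggs} J. Gin\'e, M. Grau, X. Santallusia, \emph{A counterexample to the
composition condition conjecture for polynomial Abel differential equations},
Ergodic Theory Dynam. Systems 39 (2019); arXiv:1705.07731.

\bibitem{muz} M. Muzychuk, \emph{The structure of rational Schur rings over
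cyclic groups}, European J. Combin. 14 (1993), 479--490.

\bibitem{pak} F. Pakovich, \emph{Generalized ``second Ritt theorem'' and
explicit solution of the polynomial moment problem}, Compos. Math. 149 (2013),
705--728.

\bibitem{pm} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment
problem}, Proc. Lond. Math. Soc. 99 (2009), 633--657.

\bibitem{pry} F. Pakovich, N. Roytvarf, Y. Yomdin, \emph{Cauchy-type integrals
of algebraic functions}, Israel J. Math. 144 (2004), 221--291.

\bibitem{wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press,
1964, Chapter IV.

\end{thebibliography}
\end{document}
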